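\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examplecon}[theorem]{Example (continued)}
\newtheorem*{remark}{Remark}

\newcommand{\defn}[1]{\textsf{#1}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Flip distance for multitriangulations]{Flip distance is NP-complete for\\
multitriangulations and for multi-clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every fixed $k$, deciding whether two $k$-triangulations of a
convex polygon are within a given flip distance is NP-complete. This was known
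for $k=1$. For larger $k$, shortest flip sequences may remove chords common to
their two ends, so that hardness does not pass automatically from a face to the
whole flip graph. We construct an embedding of the graph of the associahedron,
of quadratic size, which no shortest path can leave. Both results extend to the
multi-cluster complexes of types $B$ and $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Label the vertices of a convex $n$-gon by consecutive integers. A \defn{chord}
is a pair $(a,b)$ of vertices with $a<b$. A \defn{$(k+1)$-crossing} consists of
chords $(a_0,b_0),\ldots,(a_k,b_k)$ such that
$$a_0<a_1<\cdots<a_k<b_0<b_1<\cdots<b_k.$$
For $n\geq 2k+1$, a \defn{$k$-triangulation} is an inclusion-maximal set of
chords without a $(k+1)$-crossing. The case $k=1$ gives ordinary triangulations.
A chord $(a,b)$ is \defn{relevant} if $k<b-a<n-k$. All other chords belong to
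every $k$-triangulation.

By results of T.~Nakamigawa~\cite{Nak} and of A.~Dress, J.~Koolen and
V.~Moulton~\cite{DKM}, every $k$-triangulation has $k(2n-2k-1)$ chords. Each of
its relevant chords can be exchanged for a unique other chord so as to give a
new $k$-triangulation, see~\cite{Nak,PS}. Such an exchange is a \defn{flip}. We
denote by $\G_k(n)$ the graph of flips on the $k$-triangulations of the $n$-gon,
and by $\dist$ the distance in this graph.

The complexity of computing distances in $\G_1(n)$, or equivalently rotation
distances between binary trees, was a question going back to~\cite{CW}. It was
recently answered by J.~Dorfer~\cite[Theorem~1]{Dor}: given two triangulations
of a convex polygon and an integer $d$, it is NP-complete to decide whether their
flip distance is at most $d$. This gives hardness for $k$-triangulations if the
input is allowed to choose $k=1$, but not for a fixed $k\geq2$.

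Dorfer points out that hardness carries over to a larger flip graph if shortest
paths never leave the copy of $\G_1$ inside it. The usual source of such copies
is the \emph{non-leaving-face property}, which says that shortest paths keep
everything their two ends have in common. It holds for triangulations~\cite{STT}
and for clusters of all finite types~\cite{CP,Wil}. However, C.~Ceballos and
V.~Pilaud showed that it fails for multitriangulations, already in
$\G_2(8)$~\cite[Section~5]{CP}.

\subsection{Results for multitriangulations}

Our first theorem determines the complexity of flip distance for all $k$.

\begin{theorem}\label{th:hardA}
Fix $k\geq1$. Given two $k$-triangulations $S,S'$ of a convex polygon and an
integer $d$, it is NP-complete to decide whether $\dist(S,S')\leq d$.
\end{theorem}

We derive it from a structural statement. Call a map between the vertex sets of
two connected graphs a \defn{convex embedding} if it preserves distances and
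every shortest path between two vertices of its image lies in the image.

\begin{theorem}\label{th:convexA}
For all $k\geq1$ and $m\geq2$, there is an explicit convex embedding
$$\phi:\G_1(m+1)\longrightarrow\G_k(2m^2+2k-1).$$
It can be evaluated in time polynomial in $k$ and $m$.
\end{theorem}

The hardness in Theorem~\ref{th:hardA} follows by applying $\phi$ to Dorfer's
instances. The problem is in NP because $\G_k(n)$ has diameter at most
$2k(n-2k-1)$, see~\cite{Nak,PS}.

The proof of Theorem~\ref{th:convexA} projects flip sequences back to
$\G_1(m+1)$. We do not use a single projection defined on the whole flip graph.
We construct many projections, each defined on the $k$-triangulations that
contain certain chords, and we choose one of them after seeing the flip sequence.

\subsection{Extensions to types $B$ and $D$}

C.~Ceballos, J.-P.~Labb\'e and C.~Stump~\cite{CLS} associated a
\emph{multi-cluster complex} to every finite Coxeter group $W$ and every
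$k\geq1$. We call its facets \defn{$k$-clusters} and write $\G_k(W)$ for their
flip graph. In type $A$ these are the $k$-triangulations, and in type $B$ they
are the centrally symmetric $k$-triangulations of D.~Soll and
V.~Welker~\cite{SW}. The definitions are recalled in Section~\ref{sec:BD}.

\begin{theorem}\label{th:convexBD}
Let $k\geq1$ and $m\geq2$, and let $W$ be of type $B_r$ or $D_r$ with
$r=2m^2+2m$. There is an explicit convex embedding
$$\psi:\G_1(m+1)\longrightarrow\G_k(W).$$
It can be evaluated in time polynomial in $k$ and $m$.
\end{theorem}

\begin{corollary}\label{cor:hardBD}
Fix $k\geq1$ and one of the types $B$ and $D$. Given a rank $r$, two $k$-clusters
$F,F'$ of this type and rank, and an integer $d$, it is NP-complete to decide
whether $\dist(F,F')\leq d$.
\end{corollary}

\begin{remark}
The embeddings preserve distances exactly, so any hardness of approximation for
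rotation distance carries over as well, up to the quadratic change in size. The
rank has to be unbounded: for a fixed group, the number of $k$-clusters is
polynomial in $k$, and breadth-first search computes all distances.
Theorems~\ref{th:convexA} and~\ref{th:convexBD} do not depend on~\cite{Dor}.
\end{remark}

\section{Proofs for multitriangulations}\label{sec:A}

We first lift triangulations to $k$-triangulations, then define the projections
in the opposite direction, and finally apply them to shortest paths.

\subsection{From bracketings to $k$-triangulations}

Let $X$ be a nonempty finite totally ordered set. A \defn{bracketing} of $X$ is
a family $U$ of nonempty intervals of $X$ such that
\begin{itemize}
\item[(i)] $X\in U$,
\item[(ii)] any two members of $U$ are nested or disjoint, and
\item[(iii)] every member with at least two elements is the disjoint union of two
members.
\end{itemize}
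A bracketing contains all singletons and has exactly $2|X|-1$ members. Label all
sides but one of an $(|X|+1)$-gon by the elements of $X$, in order, and record for
each chord the labeled sides that it cuts off. This identifies triangulations
with bracketings, and a flip exchanges one member for another. We thus regard the
vertices of $\G_1(m+1)$ as bracketings of $[m]=\{1,\ldots,m\}$. Passing through
a fan gives the familiar bound
\begin{equation}\label{eq:diam}
\dist(T,T')\leq 2(m-2)\qquad\text{for } T,T'\in\G_1(m+1).
\end{equation}

For the rest of this section, let $M\geq2$ and
$$X=\{0,1,\ldots,M-1\},\qquad n=M+2k-1.$$
Label the vertices of the $n$-gon by $1-k,\ldots,M+k-1$, so that exactly $k-1$
labels are negative. The \defn{chord of an interval} $[a,b]\subseteq X$ is
$(a,b+k)$. It is relevant unless $[a,b]$ is a singleton or equals $X$. For a
bracketing $U$ of $X$, let $\lambda(U)$ consist of
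\begin{itemize}
\item all chords $(a,b)$ with $a<0$,
\item all chords $(a,b)$ with $a\geq0$ and $b-a<k$, and
\item the chords of the members of $U$.
\end{itemize}
In the language of~\cite{CLS}, this is the natural copy of the cluster complex
inside the multi-cluster complex. We verify it directly in our coordinates.

\begin{lemma}\label{le:lift}
The set $\lambda(U)$ is a $k$-triangulation. If $U$ and $U'$ differ by a flip,
then so do $\lambda(U)$ and $\lambda(U')$.
\end{lemma}

\begin{proof}
Suppose that $(a_0,b_0),\ldots,(a_k,b_k)$ is a $(k+1)$-crossing in $\lambda(U)$.
Then $a_{k-1}\geq0$ and $b_{k-1}\geq a_k+k$, so that
$$0\leq a_{k-1}<a_k\leq b_{k-1}-k<b_k-k.$$
The last two chords therefore come from members $[a_{k-1},b_{k-1}-k]$ and
$[a_k,b_k-k]$ of $U$. These are neither nested nor disjoint, a contradiction.

The number of chords in $\lambda(U)$ is
$$\left(\binom{k-1}{2}+(k-1)(M+k)\right)+\left((k-1)(M+k)-\binom k2\right)+(2M-1),$$
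which equals $k(2M+2k-3)=k(2n-2k-1)$. Hence $\lambda(U)$ is maximal. The second
assertion is immediate from the definition.
\end{proof}

\begin{example}
Let $k=2$ and $M=4$, so that the polygon is a heptagon with vertices
$-1,0,\ldots,5$. Let $U$ consist of $[0,1]$, $[2,3]$, $[0,3]$ and the singletons.
The relevant chords of $\lambda(U)$ are
$$(-1,2),\quad(-1,3),\quad(0,3),\quad(2,5).$$
\end{example}

\subsection{From $k$-triangulations to bracketings}

For an arbitrary $k$-triangulation $S$ of the $n$-gon, set
$$\Int(S)=\big\{[a,b] : 0\leq a\leq b<M,\ (a,b+k)\in S\big\}.$$
This family contains $X$ and all singletons, but it need not be a bracketing.
The \defn{guard} of an element $x\in X$ is the set of $k-1$ chords
$$\Gamma_x=\big\{(i-k,\,x+i) : 1\leq i\leq k-1\big\}.$$
Guards of distinct elements are disjoint, and every $\lambda(U)$ contains all
guards. For $Y\subseteq X$, define
$$\pi_Y(S)=\big\{I\cap Y : I\in\Int(S),\ I\cap Y\neq\emptyset\big\}.$$

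\begin{proposition}\label{pr:project}
Let $Y\subseteq X$ be nonempty, and let $S$ be a $k$-triangulation containing
$\Gamma_y$ for all $y\in Y$. Then $\pi_Y(S)$ is a bracketing of $Y$. If $S'$
also contains these guards and differs from $S$ by a flip, then $\pi_Y(S)$ and
$\pi_Y(S')$ are equal or differ by a flip.
\end{proposition}

\begin{examplecon}
Here $\Gamma_x=\{(-1,x+1)\}$. Flipping $(-1,2)$ in $\lambda(U)$ destroys the
guard of $1$ and inserts $(1,5)$. For the resulting $2$-triangulation $S$, the
members of $\Int(S)$ other than singletons are
$$[0,1],\quad[1,3],\quad[2,3],\quad[0,3].$$
The first two violate (ii), but they meet only in the unguarded element $1$. For
$Y=\{0,2,3\}$, the family $\pi_Y(S)$ consists of $\{2,3\}$, $Y$ and the three
singletons.
\end{examplecon}

Two lemmas prepare the proof. The first will give property (ii).

\begin{lemma}\label{le:nested}
If $\Gamma_x\subseteq S$, then any two members of $\Int(S)$ containing $x$ are
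nested.
\end{lemma}

\begin{proof}
Otherwise there are $[a,b],[a',b']\in\Int(S)$ with $a<a'\leq x\leq b<b'$. List
the chords of $\Gamma_x$, followed by the chords of these two intervals. Their
left ends and their right ends form the increasing sequences
$$1-k,\ldots,-1,\ a,\ a'\qquad\text{and}\qquad x+1,\ldots,x+k-1,\ b+k,\ b'+k.$$
All left ends are at most $x$ and all right ends exceed $x$. So these chords form
a $(k+1)$-crossing in $S$, which is impossible.
\end{proof}

The second lemma will give property (iii), and it needs no guards. A
\defn{$k$-star} consists of $2k+1$ vertices of the polygon, each joined to the two
that are $k$ steps away in the cyclic order of these $2k+1$ vertices. V.~Pilaud
and F.~Santos~\cite[Section~4]{PS} proved that a relevant chord of a
$k$-triangulation $S$ lies in two $k$-stars of $S$, one on each side, and that a
chord of cyclic length $k$ lies in one, on its inner side. We use their theorem
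in the following form.

\begin{quote}
If $(p,q)\in S$ and $k<q-p\leq n-k$, then $(p,q)$ lies in a $k$-star of $S$ having
exactly $k$ vertices strictly between $p$ and $q$.
\end{quote}

\begin{lemma}\label{le:split}
Every member of $\Int(S)$ with at least two elements is the union of two strictly
smaller members.
\end{lemma}

\begin{proof}
Let $[a,b]\in\Int(S)$ with $a<b$. Its chord satisfies
$k<b+k-a\leq M+k-1=n-k$. Hence $S$ contains a $k$-star with consecutive vertices
$$a<t_1<\cdots<t_k<b+k.$$
This star contains $(a,t_k)$ and $(t_1,b+k)$. We have $a\leq t_k-k<b$ and
$a<t_1\leq b$, so $[a,t_k-k]$ and $[t_1,b]$ are members of $\Int(S)$ strictly
contained in $[a,b]$. They cover $[a,b]$ because $t_1\leq(t_k-k)+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:project}]
The members of $\pi_Y(S)$ are intervals of $Y$, and (i) holds since
$X\in\Int(S)$. If $I\cap Y$ and $I'\cap Y$ have a common element, then $I$ and
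$I'$ are nested by Lemma~\ref{le:nested}. This is (ii).

For (iii), let $J\in\pi_Y(S)$ with $|J|\geq2$. Choose $I\in\Int(S)$ minimal under
inclusion with $I\cap Y=J$, and write $I=I'\cup I''$ as in Lemma~\ref{le:split}.
By minimality, $I'\cap Y$ and $I''\cap Y$ are proper subsets of $J$. Their union
is $J$, so both are nonempty and neither contains the other. By (ii) they are
disjoint.

Finally, a flip inserts a single chord, so at most one member of $\pi_Y(S')$ is
missing from $\pi_Y(S)$. Both families are bracketings of $Y$ and hence have the
same size. They are therefore equal or differ by a flip.
\end{proof}

For $k=1$ the guards are empty, and $\pi_Y$ contracts the sides of the polygon
labeled by $X\setminus Y$. This is the deletion operation used by
L.~Pournin~\cite{Pou}.

\subsection{Shortest paths}

A flip sequence can destroy guards, but only one per flip. We thus replace each
side of the original polygon by more sides than a shortest path has steps.
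Padding of this kind is a common device for flip distances, compare the blow-ups
in~\cite{BKUV,Dor}.

Fix $m\geq2$, put $L=2m$, and assume $M\geq mL$. Define the \defn{blocks}
$$X_i=[(i-1)L,\ iL-1]\quad\text{for } i\in[m],\qquad\text{and set}\qquad
X_I=\bigcup_{i\in I}X_i.$$
For a bracketing $T$ of $[m]$, let $U_M(T)$ consist of
\begin{itemize}
\item the intervals $X_I$ for $I\in T$,
\item the nonempty initial segments of all blocks,
\item the intervals $[0,b]$ for $mL\leq b<M$, and
\item the singletons of $X$.
\end{itemize}
This is a bracketing of $X$. Indeed, (i) and (ii) are clear. A member $X_I$ with
$|I|\geq2$ splits as $I$ does in $T$, and every other member that is not a
singleton splits off its largest element. Set
$$\phi_M(T)=\lambda(U_M(T)).$$
The map in Theorem~\ref{th:convexA} is $\phi=\phi_{mL}$. Larger values of $M$ are
needed in Section~\ref{sec:BD}.

The \defn{active chords} of $T$ are the chords of the intervals $X_I$ with
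$I\in T$ and $1<|I|<m$. They are relevant and do not depend on $M$. The other
chords of $\phi_M(T)$ do not depend on $T$. Hence $\phi_M$ maps flips to flips.
As flips are unique, flipping an active chord of $T$ in $\phi_M(T)$ stays in the
image of $\phi_M$.

By a \defn{walk} we mean a sequence in which consecutive terms are equal or
differ by a flip.

\begin{proposition}\label{pr:walk}
Let $S_0,\ldots,S_d$ be a walk in $\G_k(n)$ with $d<L$ and with $S_0$ in the image
of $\phi_M$. Then there is a walk $T_0,\ldots,T_d$ in $\G_1(m+1)$ with the
following property: whenever $S_t$ contains all active chords of a bracketing
$T$, we have $T_t=T$.
\end{proposition}

\begin{proof}
All guards are present in $S_0$, they are pairwise disjoint, and the walk removes
fewer than $L$ chords. So each block $X_i$ has an element $y_i$ whose guard is
contained in every $S_t$. Let $Y=\{y_1,\ldots,y_m\}$ and identify $y_i$ with $i$.
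By Proposition~\ref{pr:project}, the families $T_t=\pi_Y(S_t)$ form a walk in
$\G_1(m+1)$.

Under this identification $X_I\cap Y=I$. If $S_t$ contains the active chords of
$T$, then $T_t$ contains all $I\in T$ with $1<|I|<m$. It also contains $[m]$ and
the singletons. Thus $T\subseteq T_t$, and both have $2m-1$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convexA}]
For $M=mL=2m^2$ we have $n=2m^2+2k-1$, and $\phi$ can clearly be evaluated in
polynomial time. Let $S_0,\ldots,S_d$ be a shortest path from $\phi(T)$ to
$\phi(T')$. Since $\phi$ maps flips to flips, \eqref{eq:diam} gives
$$d\leq\dist(T,T')<L.$$
Proposition~\ref{pr:walk} yields a walk $T_0,\ldots,T_d$ with $T_0=T$ and
$T_d=T'$. Hence $d=\dist(T,T')$, and $T_t\neq T_{t+1}$ for all $t<d$.

Suppose that $t<d$ and $S_t=\phi(T'')$, so that $T_t=T''$. If the next flip kept
all active chords of $T''$, we would have $T_{t+1}=T''$ as well. It therefore
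removes an active chord, and $S_{t+1}$ is again in the image of $\phi$. By
induction, the whole path lies in the image.
\end{proof}

\section{Definitions and proofs for types $B$ and $D$}\label{sec:BD}

We now reduce the other two types to type $A$. For this we pad the Coxeter
diagram, and cut it at a place that the given flip sequence leaves intact. For
reduced words, Bruhat order and parabolic subgroups we refer to~\cite{BB}.

\subsection{Multi-clusters}

Let $W$ be a finite Coxeter group with simple generators $s_1,\ldots,s_r$ and
longest element $w_\circ$. Let $c$ be the word $s_1s_2\cdots s_r$, and let
$w_\circ(c)$ be the lexicographically first subword of $ccc\cdots$ which is a
reduced word for $w_\circ$. A \defn{$k$-cluster} is a set of positions in the word
$$Q=c^k\,w_\circ(c)$$
whose complement is a reduced word for $w_\circ$. Two $k$-clusters are adjacent in
$\G_k(W)$ if they differ by the exchange of one position. Every position of a
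$k$-cluster can be exchanged in a unique way, and up to isomorphism the graph does
not depend on the order of the generators~\cite{KM,CLS}.

We call the successive copies of $c$ from which the letters are taken
\defn{rows}, and number them $1-k,2-k,\ldots$, so that $w_\circ(c)$ begins in
row~$1$. The position of the letter $s_j$ in row $i$ is denoted
$\langle i,j\rangle$.

In type $A_N$ with $s_j=(j,j+1)$, we have
$w_\circ(c)=(s_1\cdots s_N)(s_1\cdots s_{N-1})\cdots(s_1)$. The set of positions is
therefore
$$Q_N=\big\{\langle i,j\rangle : i\geq1-k,\ 1\leq j\leq N,\ i+j\leq N+1\big\}.$$
Put $M=N+2$ and label the polygon as in Section~\ref{sec:A}. Then
\begin{equation}\label{eq:dict}
\langle i,j\rangle\longmapsto(i,\ i+j+k)
\end{equation}
is a bijection from $Q_N$ to the relevant chords. It sends the $k$-clusters of
type $A_N$ exactly to the sets of relevant chords of $k$-triangulations,
see~\cite{Stu,PP,CLS}. We identify the two. For $i\geq0$, the position
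$\langle i,j\rangle$ is the chord of the interval $[i,i+j]$, and thus
\begin{equation}\label{eq:liftword}
\lambda(U)=\big\{\langle i,j\rangle\in Q_N : i<0\ \text{ or }\ [i,i+j]\in U\big\}.
\end{equation}

From now on, let $W$ be of type $B_r$ or $D_r$. We number the generators along
the diagram so that $s_{r-1}s_r$ has order $4$ in type $B_r$, and so that $s_{r-1}$
and $s_r$ are both attached to $s_{r-2}$ in type $D_r$. Then $w_\circ(c)=c^r$ in
type $B_r$. In type $D_r$ we have $w_\circ(c)=c^{r-1}$, as one sees by replacing the
last generator of $B_{r-1}$ with $s_{r-1}s_r$.

\subsection{Restriction to type $A$}

Let $1\leq N\leq r-3$. We regard $Q_N$ as a set of positions of the word $Q$ for
$W$. Put
$$Z_j=\big\{\langle i,j\rangle : 1-k\leq i\leq0\big\},\qquad
E_N=Z_{N+1}\cup\cdots\cup Z_r,$$
and let $R_N$ be the set of positions outside $Q_N\cup E_N$. These are the
positions with $i\geq1$ and $i+j\geq N+2$. The parabolic subgroups
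$$W'=\langle s_1,\ldots,s_N\rangle\qquad\text{and}\qquad
W''=\langle s_{N+2},\ldots,s_r\rangle$$
commute with each other, and $W'$ is of type $A_N$. Denote their longest elements
by $w_\circ'$ and $w_\circ''$.

\begin{lemma}\label{le:commute}
A letter in $Q_N$ commutes with every earlier letter in $R_N$. Consequently,
$R_N$ is a reduced word for $z=w_\circ'w_\circ$.
\end{lemma}

\begin{proof}
Let $\langle i',j'\rangle\in R_N$ precede $\langle i,j\rangle\in Q_N$. Since
$i'+j'>i+j$, they are not in the same row, so $i'<i$ and $j'\geq j+2$. As
$j\leq r-3$, the generators $s_j$ and $s_{j'}$ commute. We can thus move the letters
of $Q_N$ in rows $i\geq1$ to the front of $w_\circ(c)$. They form a reduced word
for $w_\circ'$, and the remaining letters are those of $R_N$.
\end{proof}

\begin{proposition}\label{pr:restrict}
Let $1\leq N\leq r-3$.
\begin{itemize}
\item[(a)] If $S$ is a $k$-cluster of type $A_N$, then $S\cup E_N$ is a
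$k$-cluster of $W$.
\item[(b)] If $F$ is a $k$-cluster of $W$ containing $Z_{N+1}$, then $F\cap Q_N$
is a $k$-cluster of type $A_N$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{le:commute}, commutations turn the complement of $S\cup E_N$
into the word $Q_N\setminus S$ followed by $R_N$. This word has product
$w_\circ'z=w_\circ$ and has $\ell(w_\circ')+\ell(z)=\ell(w_\circ)$ letters.

(b) The letters in $E_N\setminus F$ lie in $W''$. They commute with all letters
in $Q_N$ and precede all letters in $R_N$. Together with Lemma~\ref{le:commute},
this shows that commutations turn the complement of $F$ into the concatenation of
$$E_N\setminus F,\qquad Q_N\setminus F,\qquad R_N\setminus F.$$
These three words are therefore reduced. Let $u\in W''$, $x\in W'$ and $y\in W$
be their products, so that $uxy=w_\circ$. We have to show that $x=w_\circ'$.

Let $v$ be the unique shortest element of the coset $(W'\times W'')w_\circ$. Then
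$w_\circ=w_\circ'w_\circ''v$, and hence
$$z=w_\circ''\,v\qquad\text{and}\qquad y=(x^{-1}w_\circ')(u^{-1}w_\circ'')\,v.$$
Since $y$ is the product of a subword of $R_N$, we have $y\leq z$ in Bruhat
order. A reduced word for $w_\circ''$ followed by one for $v$ is a reduced word for
$z$. By the subword property, $y=gv'$ with $g\in W''$ and $v'\leq v$. Now $v'$ lies
in the same coset as $v$, so $v'=v$ by minimality. It follows that
$$(x^{-1}w_\circ')(u^{-1}w_\circ'')=g\in W'',$$
and therefore $x^{-1}w_\circ'\in W'\cap W''=\{1\}$.
\end{proof}

\begin{example}
In type $B_5$ with $k=2$ and $N=2$, we have $Q=(s_1s_2s_3s_4s_5)^7$. The positions
in $Q_2$ spell $s_1s_2|s_1s_2|s_1s_2|s_1$, and~\eqref{eq:dict} sends them to
$$(-1,2),\ (-1,3),\ (0,3),\ (0,4),\ (1,4),\ (1,5),\ (2,5).$$
Every $2$-cluster containing the first two letters $s_3$ thus restricts to a
$2$-triangulation of the heptagon.
\end{example}

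\subsection{Shortest paths}

Let $L=2m$ as before, and put $N_0=mL-2$. The rank in Theorem~\ref{th:convexBD} is
$r=N_0+L+2$. By~\eqref{eq:dict}, $\phi(T)$ is a $k$-cluster of type $A_{N_0}$. By
Proposition~\ref{pr:restrict}(a),
$$\psi(T)=\phi(T)\cup E_{N_0}$$
is a $k$-cluster of $W$. The map $\psi$ sends flips to flips. As flips are unique,
flipping an active chord of $T$ in $\psi(T)$ stays in the image of $\psi$.

\begin{lemma}\label{le:ends}
For $N_0\leq N\leq r-3$, we have $\psi(T)\cap Q_N=\phi_{N+2}(T)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:liftword}, both sides contain all positions of $Q_N$ in negative rows.
In the other rows, the left side consists of the positions of $\phi(T)$ and the
positions $\langle0,j\rangle$ for $N_0<j\leq N$. The former correspond to the
members of $U_{mL}(T)$ other than $[0,mL-1]$ and the singletons. The latter
correspond to the intervals $[0,j]$ for $mL-1\leq j\leq N$. Together these are the
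members of $U_{N+2}(T)$ other than $[0,N+1]$ and the singletons, as required
by~\eqref{eq:liftword}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convexBD}]
The map $\psi$ can be evaluated in polynomial time. Let $F_0,\ldots,F_d$ be a
shortest path from $\psi(T)$ to $\psi(T')$. Again $d\leq\dist(T,T')<L$. The $L$
sets $Z_{N_0+1},\ldots,Z_{N_0+L}$ are disjoint and contained in $F_0$, so one of
them, say $Z_{N+1}$, is contained in every $F_t$. Here $N_0\leq N\leq r-3$.

By Proposition~\ref{pr:restrict}(b) and Lemma~\ref{le:ends}, the sets
$S_t=F_t\cap Q_N$ form a walk of $k$-triangulations from $\phi_{N+2}(T)$ to
$\phi_{N+2}(T')$. Proposition~\ref{pr:walk} gives a walk $T_0,\ldots,T_d$ from $T$
to $T'$. Hence $d=\dist(T,T')$, and $T_t\neq T_{t+1}$ for all $t<d$.

Suppose that $t<d$ and $F_t=\psi(T'')$. The active chords of $T''$ lie in
$Q_{N_0}\subseteq Q_N$. If the next flip kept all of them, we would have
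$T_t=T''=T_{t+1}$. So it removes one, and $F_{t+1}$ lies in the image of $\psi$.
By induction, so does the whole path.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardBD}]
Hardness follows from Theorem~\ref{th:convexBD} and Dorfer's theorem. Subword
complexes are vertex-decomposable~\cite{KM}, and vertex-decomposable complexes
satisfy the Hirsch bound~\cite{PB}. The diameter of $\G_k(W)$ is thus at most the
length of $Q$ minus the size of a $k$-cluster, which is $\ell(w_\circ)\leq r^2$. A
flip sequence of this length can be checked in polynomial time by multiplying
signed permutations, so the problem is in NP.
\end{proof}

\end{document}
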